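\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\fract}{Frac}

\begin{document}

\title[Singularities of $\TT$-varieties via Mayer--Vietoris]
{Rational singularities of $\TT$-varieties via the Mayer--Vietoris sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}


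\thanks{{\it 2020 Mathematics Subject Classification}: 14J17, 14E15, 14L30.\\
{\it Key words}: torus actions, polyhedral divisors, higher direct images, rational singularities.}

\begin{abstract}
Liendo expressed the higher direct images of the structure sheaf of a desingularization of a normal affine $\TT$-variety through the cohomology of a polyhedral divisor. We give a short proof of his theorem that uses no result from the theory of toric or toroidal varieties. The necessary vanishing is obtained by inverting or discarding the generators of an algebra one at a time, and applying the Mayer--Vietoris sequence for the two standard charts of $\PP^1$.
\end{abstract}

\maketitle

\section*{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. Fix a lattice $M$ and the torus $\TT=\spec k[M]$. By Altmann and Hausen \cite{AlHa06}, a normal affine variety $X$ with an effective $\TT$-action is encoded by a polyhedral divisor $\DD$, with tail cone $\sigma$, on a variety $Y$. One may take $Y$ smooth and the support of $\DD$ with simple normal crossings (SNC). For such data, Liendo \cite[Theorem 2.8]{Lie09} proved that every desingularization $\psi:Z\to X$ satisfies
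$$R^i\psi_*\OO_Z\simeq\Big(\bigoplus_{m\in\sigma^\vee\cap M}H^i\big(Y,\OO_Y(\DD(m))\big)\Big)^{\sim},\qquad\forall i\geq0\,.$$
This tells in particular when $X$ has rational singularities.

The proof in \cite{Lie09}, which is also that of \cite[Theorem 3.3]{LiSu13}, attaches to each point of $Y$ a cone built from the coefficients of $\DD$. A comparison of formal neighborhoods shows that a modification $\tX$ of $X$ is toroidal. (Mart\'inez-N\'u\~nez \cite[\S3.2]{Mar26} has recently carried out this comparison by a fiber product in the Zariski topology.) The vanishing on which the formula rests is then supplied by the theorem that toric singularities are rational. The usual proof of that theorem subdivides a cone into a regular fan and computes the cohomology of the resulting variety weight by weight, see \cite[Ch.~I]{KKMS73} or \cite[\S\S2.6, 3.5]{Ful93}. The method of multiplication maps \cite{Fuj07} shortens the computation but still needs a toric resolution. One can also invoke Boutot's theorem \cite{Bou87}, which relies on Grauert--Riemenschneider vanishing.

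Our proof obtains the vanishing directly. Call a finitely generated subalgebra $B$ of a function field $K$ acyclic if the structure sheaf of a smooth model of $K$, proper over $\spec B$, has no higher cohomology. The Mayer--Vietoris sequence gives
$$B\ \mbox{ and }\ B[f,f^{-1}]\ \mbox{ acyclic}\quad\Longrightarrow\quad B[f]\ \mbox{ acyclic}\,.$$
So, to show that an algebra is acyclic, it is enough to treat the algebras obtained by discarding some of its generators and inverting the rest. When the generators are monomials, each of these algebras has as a model the product of a torus and a projective space. We thus need no auxiliary cones, fans, formal neighborhoods or equivariant resolutions, and the only cohomology we compute is that of $\OO_{\PP^n}$. Besides basic sheaf cohomology we use the Altmann--Hausen construction and Hironaka's results, both of which the earlier proof uses as well.

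From \cite{Lie09} we keep the passage through $\tX$ by the Leray spectral sequence, and the idea of treating local equations of the support of $\DD$ as monomials. The fiber product in Corollary~\ref{relative} is a variant of the one in \cite{Mar26}. The covering by the loci where $f$ and $f^{-1}$ are regular is the analogue of the Laurent coverings in Tate's acyclicity theorem \cite{Tat71}. Our contribution is the induction in Lemmas~\ref{cut} and~\ref{monomial}, of which we know no earlier occurrence.

Section 1 fixes notation and states the two theorems that we quote. In Section 2 we prove the vanishing for algebras generated by monomials, and deduce Liendo's formula (Theorem~\ref{main}) and his criterion for rational singularities (Corollary~\ref{rational}).

\section{Preliminaries}

Varieties are integral, separated and of finite type over $k$. A desingularization is a proper birational morphism whose source is a smooth variety.

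\subsection{Polyhedral divisors}

Let $N$ be the lattice dual to $M$, let $\sigma\subseteq N_\QQ=N\otimes\QQ$ be a pointed polyhedral cone, and put $\sigma^\vee_M=\sigma^\vee\cap M$. Let $Y$ be a normal variety which is semiprojective, i.e., projective over an affine variety. A \emph{$\sigma$-polyhedral divisor} $\DD=\sum_D\Delta_D\cdot D$ assigns to each prime divisor $D$ of $Y$ the Minkowski sum $\Delta_D$ of $\sigma$ and a polytope in $N_\QQ$. Only finitely many $D$ may have $\Delta_D\neq\sigma$, and these form $\supp\DD$. For $m\in\sigma^\vee_M$ we set
$$\DD(m)=\sum_D\min\langle m,\Delta_D\rangle\cdot D\qquad\mbox{and}\qquad\OO_Y(\DD(m))=\OO_Y(\lfloor\DD(m)\rfloor)\,.$$
One calls $\DD$ \emph{proper} if each $\DD(m)$ is $\QQ$-Cartier and semiample, and is big when $m$ lies in the relative interior of $\sigma^\vee$. As in \cite{Lie09}, a proper $\DD$ is called \emph{smooth} if $Y$ is smooth and $\supp\DD$ is SNC. We write
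$$\tA=\bigoplus_{m\in\sigma^\vee_M}\OO_Y(\DD(m))\chi^m\subseteq k(Y)[M]\qquad\mbox{and}\qquad A[Y,\DD]=H^0(Y,\tA)\,.$$

\begin{theorem}[{\cite[Theorem 3.1]{AlHa06}}]\label{AH}
If $\DD$ is proper, then $\tX=\spec_Y\tA$ and $X=\spec A[Y,\DD]$ are normal varieties, and the natural morphism $\tX\to X$ is proper and birational.
\end{theorem}

\subsection{Smooth models}

The following theorem is due to Hironaka \cite{Hir64}. For its second assertion see also \cite[Theorem 1]{ChRu11}.

\begin{theorem}\label{Hir}
Every variety has a desingularization. A proper birational morphism $V'\to V$ between smooth varieties induces isomorphisms $H^i(V,\OO_V)\simeq H^i(V',\OO_{V'})$ for all $i\geq0$.
\end{theorem}

Discarding a generator of an algebra may shrink its field of fractions. For this reason we fix an ambient field.

\begin{definition}
Let $K$ be a finitely generated field extension of $k$ and $B\subseteq K$ a finitely generated $k$-subalgebra. A \emph{model} of $B$ in $K$ is a smooth variety $V$ with function field $K$ such that $B\subseteq H^0(V,\OO_V)$ and $V\to\spec B$ is proper. We say that $B$ is \emph{acyclic in $K$} if it has a model $V$ in $K$ with $H^i(V,\OO_V)=0$ for all $i>0$.
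\end{definition}

The models of $B$ in $\fract B$ are the desingularizations of $\spec B$. The standard facts about these hold for any $K$.

\begin{lemma}\label{models}
There exists a model $V$ of $B$ in $K$, and the following hold.
\begin{enumerate}[(i)]
\item Let $Q$ be a variety proper over $\spec B$. Any rational map $V\dashrightarrow Q$ over $\spec B$ becomes a proper morphism on a suitable model $V'$ dominating $V$.
\item Up to isomorphism, the $B$-modules $H^i(V,\OO_V)$ do not depend on $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
To get a model, write $K=k(g_1,\ldots,g_s)$ and desingularize the closure of $\spec B[g_1,\ldots,g_s]\subseteq\AF^s_B$ in $\PP^s_B$. For (i), desingularize the closure of the graph in $V\times_{\spec B}Q$. For (ii), apply (i) with $Q$ a second model, and then apply Theorem~\ref{Hir} to $V'\to V$ and $V'\to Q$.
\end{proof}

\section{Cohomology of desingularizations}

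We first treat algebras generated by monomials, and then apply the result to the sections of $\tA$ over small open subsets of $Y$.

\subsection{Monomial algebras}

The next lemma is the key step.

\begin{lemma}\label{cut}
Let $f\in K^*$. If $B$ and $B[f,f^{-1}]$ are acyclic in $K$, then so is $B[f]$.
\end{lemma}

\begin{proof}
By Lemma~\ref{models}~(i), there is a model $V$ of $B$ on which $f$ defines a proper morphism $V\to\PP^1_B$. Let $V_+$ and $V_-$ be the preimages of the charts $\spec B[z]$ and $\spec B[z^{-1}]$, where $z$ pulls back to $f$. The proper morphism $V_+\to\spec B[z]$ factors through the closed subscheme $\spec B[f]$, so $V_+$ is a model of $B[f]$. Likewise $V_+\cap V_-$ is a model of $B[f,f^{-1}]$. For $i>0$, the outer terms of the exact Mayer--Vietoris sequence
$$H^i(V,\OO_V)\longrightarrow H^i(V_+,\OO_V)\oplus H^i(V_-,\OO_V)\longrightarrow H^i(V_+\cap V_-,\OO_V)$$
vanish by the hypothesis and Lemma~\ref{models}~(ii). Hence $H^i(V_+,\OO_V)=0$.
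\end{proof}

\begin{lemma}\label{monomial}
Let $L$ be a lattice, written multiplicatively, and let $K=\fract k[L]$. For every finite set $F\subseteq L$, the subalgebra $k[F]$ generated by $F$ is acyclic in $K$.
\end{lemma}

\begin{proof}
We argue by induction on the number of $f\in F$ with $f^{-1}\notin F$. If there is such an $f$, then this number is smaller both for $F\setminus\{f\}$ and for $F\cup\{f^{-1}\}$. So Lemma~\ref{cut} applies to $B=k[F\setminus\{f\}]$ and shows that $k[F]=B[f]$ is acyclic.

If there is none, then $k[F]$ is the group algebra of a subgroup of $L$. In a suitable basis $x_1,\ldots,x_n$ of $L$ we have $k[F]=k[x_1^{\pm d_1},\ldots,x_s^{\pm d_s}]$, with $0\leq s\leq n$ and $d_j>0$. The ring $C=k[x_1^{\pm1},\ldots,x_s^{\pm1}]$ is finite over $k[F]$. Therefore $\PP^{n-s}_C$, with affine coordinates $x_{s+1},\ldots,x_n$, is a model of $k[F]$ in $K$. Its structure sheaf has no higher cohomology \cite[Ch.~III, Th.~5.1]{Har77}.
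\end{proof}

The same vanishing holds for monomials in local coordinates.

\begin{corollary}\label{relative}
Let $U=\spec R$ be a variety with a smooth morphism $(t_1,\ldots,t_r):U\to\AF^r$, where $r\geq0$. Let $F\subseteq k(U)[M]$ be a finite set of monomials $t_1^{a_1}\cdots t_r^{a_r}\chi^m$, with $a_j\in\ZZ$ and $m\in M$. Then $H^i(W,\OO_W)=0$ for all $i>0$ and every desingularization $W$ of $\spec R[F]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{models}~(ii) it suffices to treat one $W$. By smoothness, $P=k[t_1,\ldots,t_r]\subseteq R$ is a polynomial ring and $R$ is flat over $P$. Tensoring the inclusion $P[F]\subseteq P_{t_1\cdots t_r}[M]$ with $R$ therefore gives $R\otimes_PP[F]=R[F]$.

Let $V$ be a desingularization of $\spec P[F]$ and put $W=U\times_{\AF^r}V$. Then $W$ is smooth over $V$ and proper over $\spec R[F]$. Take a dense open subset of $V$ that embeds as an open subset in $\spec P[F]$. Its preimage in $W$ embeds as an open subset in $\spec R[F]$, and is dense in $W$ because $W\to V$ is open. So $W$ is a desingularization of $\spec R[F]$. For $i>0$ we get
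$$H^i(W,\OO_W)=R\otimes_PH^i(V,\OO_V)=0$$
by flat base change \cite[Ch.~III, Prop.~9.3]{Har77} and Lemma~\ref{monomial}, applied to the set $F\cup\{t_1,\ldots,t_r\}$ in the lattice that it generates.
\end{proof}

\subsection{Higher direct images and rational singularities}

We can now prove the main theorem of \cite{Lie09}.

\begin{theorem}\label{main}
Let $\DD$ be a smooth $\sigma$-polyhedral divisor on $Y$, and let $\psi:Z\to X$ be any desingularization of $X=\spec A[Y,\DD]$. For every $i\geq0$, the sheaf $R^i\psi_*\OO_Z$ is associated to the $A[Y,\DD]$-module
$$\bigoplus_{m\in\sigma^\vee_M}H^i\big(Y,\OO_Y(\DD(m))\big)\,.$$
\end{theorem}

\begin{proof}
As $X$ is affine, $R^i\psi_*\OO_Z$ is associated to the module $H^i(Z,\OO_Z)$ \cite[Ch.~III, Prop.~8.5]{Har77}. To compute this module we may assume, by Theorem~\ref{AH} and Lemma~\ref{models}, that $\psi$ factors through a desingularization $Z\to\tX$. Let $q$ be the composition $Z\to\tX\to Y$. Since $\tX$ is normal, $q_*\OO_Z=\tA$.

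By the SNC condition, $Y$ has a basis of affine open sets $U=\spec R$ on which the components of $\supp\DD$ meeting $U$ have equations $t_1,\ldots,t_r$ defining a smooth morphism $U\to\AF^r$. On such a $U$, each $\lfloor\DD(m)\rfloor$ is the divisor of a Laurent monomial in the $t_j$. Hence the $R$-algebra $\tA(U)$ is generated by monomials $t_1^{a_1}\cdots t_r^{a_r}\chi^m$, and finitely many suffice because $\tX$ is of finite type. Corollary~\ref{relative}, applied to the desingularization $q^{-1}(U)$ of $\spec\tA(U)$, gives $H^j(q^{-1}(U),\OO_Z)=0$ for all $j>0$.

Thus $R^jq_*\OO_Z=0$ for all $j>0$, and the Leray spectral sequence yields
$$H^i(Z,\OO_Z)\simeq H^i(Y,\tA)=\bigoplus_{m\in\sigma^\vee_M}H^i\big(Y,\OO_Y(\DD(m))\big)\,.$$
By functoriality, this isomorphism commutes with multiplication by elements of $A[Y,\DD]$.
\end{proof}

Recall that a normal variety has rational singularities when $R^i\psi_*\OO_Z=0$ for all $i>0$. We recover the criterion of \cite[Theorem 2.9]{Lie09}.

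\begin{corollary}\label{rational}
For $\DD$ smooth, the singularities of $\spec A[Y,\DD]$ are rational if and only if $H^i(Y,\OO_Y(\DD(m)))=0$ whenever $m\in\sigma^\vee_M$ and $1\leq i\leq\dim Y$.
\end{corollary}

\begin{proof}
This follows from Theorem~\ref{main}, since cohomology on $Y$ vanishes in degrees greater than $\dim Y$.
\end{proof}

\begin{remark}
When $Y$ is a point, Corollary~\ref{rational} says that normal affine toric varieties have rational singularities. This fact, which is the main input in \cite{Lie09,LiSu13}, is here a consequence of the proof.
\end{remark}

\end{document}
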